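# A law of large numbers for the face numbers of high-dimensional Gaussian polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every face number of a Gaussian polytope is asymptotically equal to its expectation when the dimension is proportional to the number of points. The same holds for symmetric Gaussian polytopes, and hence for random projections and random central sections of all three families of regular polytopes. This includes the whole range beyond the Donoho–Tanner threshold, where only an exponentially small fraction of the possible faces occur.

## 1. Introduction

Let $g_1,\dots,g_n$ be independent standard Gaussian points in $\mathbb R^D$, and let $P_{n,D}$ be either
$$\operatorname{conv}\{g_1,\dots,g_n\}\qquad\text{or}\qquad \operatorname{conv}\{\pm g_1,\dots,\pm g_n\}.$$
Write $f_k$ for the number of $k$-faces. These polytopes have the same face numbers, in law, as uniformly random $D$-dimensional projections of the regular simplex and crosspolytope [6]. By polarity, $f_k(P_{n,D})$ also has the law of $f_{D-1-k}(Q\cap L)$, where $Q$ is a regular simplex or a cube and $L$ is a uniform $D$-dimensional subspace. The remaining regular cases, projections of cubes and sections of crosspolytopes, have almost surely constant face numbers.

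**Previous results.** The expectations are well understood. Exact formulas are due to Affentranger and Schneider [1], Böröczky and Henk [8], Lonke [20], and Kabluchko and Seidel [17]. High-dimensional asymptotics were obtained by Vershik and Sporyshev [22], Donoho [11], Donoho and Tanner [12], Böröczky, Lugosi and Reitzner [9], and Leroux and Rademacher [19].

For fixed $D$, there are laws of large numbers, central limit theorems and variance asymptotics [15, 5, 10]. Kabluchko [16] recently proved a limit theorem for a related cone model with $n-D$ and $D-k$ fixed.

When $D$ is proportional to $n$, concentration is known below the Donoho–Tanner weak threshold, because there almost every possible face occurs. Beyond that threshold, to my knowledge, even the typical exponential order of $f_k$ was undetermined.

**Theorem 1.** *For every $\kappa_0\in(0,1/2)$ and both models,*
$$\lim_{n\to\infty}\ \sup_{\kappa_0n\le D\le(1-\kappa_0)n}\ \max_{0\le k<D}\ \mathbb E\left|\frac{f_k(P_{n,D})}{\mathbb Ef_k(P_{n,D})}-1\right|=0 .$$

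Thus the expectation formulas describe a single typical polytope up to a factor $1+o_{\mathbb P}(1)$. For example, in this regime a random $D$-dimensional central section of $[-1,1]^n$ has
$$(1+o_{\mathbb P}(1))\,2^{D+1}\binom nD\,\mathbb P\Big(\xi_0\ge\sqrt D\max_{1\le i\le n-D}|\xi_i|\Big)$$
vertices, where the $\xi_i$ are independent standard normal variables.

Similar models can behave quite differently. For $n=3D$, the cone $\operatorname{pos}\{g_i\}$ has exponentially many facets in expectation, namely $\binom n{D-1}2^{D-n}$. By Wendel's formula, it has none with high probability.

For facets we also prove a weaker estimate with no restriction on $n$.

**Theorem 2.** *For both models and all $n>D\ge2$,*
$$\mathbb Ef_{D-1}(P_{n,D})^2\le3D\,\big(\mathbb Ef_{D-1}(P_{n,D})\big)^2 .$$

**Method.** Gauss–Bonnet turns face counts into weighted vertex counts. We compute their second moments by the Kac–Rice formula, as is done for spin glasses in [21]. The main difficulty is to exclude strongly correlated pairs of faces, which we do in Section 5. The key observation is that the spherical skeleta of a regular polytope are stationary, like soap films. They therefore obey versions of the monotonicity formula for minimal varieties [2].

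## 2. Setting and reduction

### The two fans

In the *simplex case*, let $V=\{x\in\mathbb R^n:\sum x_i=0\}$, $\|x\|_Q=\max x_i$ and $\chi=1$. Let $\Gamma$ be the group of coordinate permutations. In this case all signs $\sigma_i$ below equal $1$.

In the *cube case*, let $V=\mathbb R^n$, $\|x\|_Q=\max|x_i|$ and $\chi=2$. Let $\Gamma$ be the group of signed permutations.

Put $N=\dim V$ and $Q=\{x\in V:\|x\|_Q\le1\}$. Complements and polars are taken in $V$, and $\Pi_C$ denotes projection onto a cone or subspace $C$. For nonempty $J\subset[n]$ and signs $\sigma$, set
$$C(J,\sigma)=\{x\in V:\sigma_ix_i=\|x\|_Q\text{ for }i\in J\},\qquad T(J,\sigma)=\Big\{y\in\mathbb R^J:\sum_{i\in J}\sigma_iy_i=0\Big\}.$$
Then $C(J,\sigma)^\perp=T(J,\sigma)$. These cones, together with $\{0\}$, form the face fan of $Q$. Let $\mathcal F_i$ be its set of $i$-dimensional cones, so that $|\mathcal F_{N-k}|=\chi^{k+1}\binom n{k+1}$.

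The group $\Gamma$ is transitive on incident pairs of cones of given dimensions. We also have the *balancing property*:
$$\text{the stabilizer of a cone }B\text{ of the fan fixes no nonzero vector of }B^\perp. \tag{1}$$
For $B=C(J,\sigma)\subset F=C(I,\sigma)$, where $I\subset J$, the normal cone is
$$\mathcal N(B,F)=F^\circ\cap B^\perp=\{y\in T(J,\sigma):\sigma_iy_i\ge0\text{ for }i\in J\setminus I\}.$$
Write $\angle$ for the solid angle of a cone in its linear hull. The conic intrinsic volumes are $v_i(F)=\sum_{\dim B=i}\angle(B)\,\angle\mathcal N(B,F)$, where $B$ runs over the faces of $F$.

### Results used

**(F1)** For a polyhedral cone $C$ that is not a subspace, the even and the odd intrinsic volumes each sum to $1/2$. If $U$ is a uniform subspace of codimension $r$, then $\mathbb Ev_i(C\cap U)=v_{i+r}(C)$ for $i\ge1$. See [3].

**(F2)** The sequence $v_i(C)$ is log-concave (Fu and Wang [13]).

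**(F3)** There is $\kappa\in(0,\kappa_0]$ such that $\mathbb Ef_k(P_{n,D})/|\mathcal F_{N-k}|\to1$ uniformly for $k\le\kappa n+1$ and $D$ as in Theorem 1. See [11, 12].

**(F4)** A standard Gaussian vector conditioned on a convex set satisfies $\mathbb P(f\ge\mathbb Ef+t)\le e^{-t^2/2}$ for every $1$-Lipschitz $f$. See [18].

**(F5)** Let $|a_{ij}|\le\Lambda$, let $v=(n-1)^{-1}\sum a_{ij}^2$, and let $\pi$ be a uniform permutation of $n\ge3$ points. Then $\sum_ia_{i\pi(i)}$ exceeds its mean by $t$ with probability at most $\exp(-t^2/(2v+32\Lambda t))$ (Goldstein and Işlak [14, Theorem 3.1]).

### Reduction to a weighted vertex count

Let $H:\mathbb R^D\to V$ be a standard Gaussian linear map, and put $p=N-k$. The polar of $H^{-1}Q$ is, up to translation, a copy of $P_{n,D}$. By general position [17, Proposition 4.1], its number of $k$-faces is
$$Z=\#\{F\in\mathcal F_p:H^{-1}F\ne\{0\}\}.$$
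Since $Z\le|\mathcal F_p|$, (F3) proves Theorem 1 for $k\le\kappa n+1$. Assume from now on that $k>\kappa n+1$.

For a linear map $H$ into $V$, define
$$S(H)=2\sum_{F\in\mathcal F_p}v_1(H^{-1}F).$$
Each $F$ contributes at most $1$. If $U_r\subset\mathbb R^D$ is an independent uniform subspace of codimension $2r$, then (F1) gives
$$Z=\sum_{r\ge0}\mathbb E\big[S(H|_{U_r})\mid H\big]. \tag{2}$$
The map $H|_{U_r}$ is standard Gaussian on a space of dimension $d+1=D-2r$. Put
$$m=N-d,\qquad \alpha=m/N,\qquad \beta=d/N .$$
Only terms with $d\ge k$ are nonzero. Thus
$$\kappa n\le k\le d,\qquad m\ge\kappa n. \tag{3}$$
All estimates in Sections 2–6 are for large $n$, uniformly under (3).

Write $S=S(H|_{U_r})$, and $v_i=v_i(F)$ for $F\in\mathcal F_p$. We shall see in Section 4 that $\mathbb ES=2|\mathcal F_p|v_m$. With $m_0=N-D+1$, (F1) gives
$$\mathbb EZ=2|\mathcal F_p|(v_{m_0}+v_{m_0+2}+\cdots)\ \ge\ 2|\mathcal F_p|\max_{i\ge m_0}v_i . \tag{4}$$
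For indices of the other parity, the inequality uses that $\mathbb EZ$ is nondecreasing in $D$.

**Proposition 3.** *For every $\varepsilon\in(0,1)$ there is $c>0$ such that, for large $n$, some random variable $0\le\widetilde S\le S$ satisfies*
$$\mathbb E\widetilde S\ge(1-\varepsilon)\mathbb ES,\qquad \mathbb E\widetilde S^2\le(1+\varepsilon)(\mathbb ES)^2+e^{-cn}(\mathbb EZ)^2 .$$

The proposition gives
$$\mathbb E|S-\mathbb ES|\le(2\varepsilon+\sqrt{3\varepsilon})\,\mathbb ES+e^{-cn/2}\,\mathbb EZ.$$
Summing over the at most $n$ terms of (2) proves Theorem 1. We prove the proposition in Sections 3–6, using the following lower bound.

**Lemma 4.** $\mathbb EZ\ge e^{cn}\chi^{k+1}\binom D{k+1}$ *for some $c=c(\kappa_0)>0$.*

*Proof.* Let $u_l=\mathbb Ef_l(P_{n,D})/|\mathcal F_{N-l}|$. Since $\binom ns/\binom Ds\ge(n/D)^s$, the claim holds if $u_k\ge1/2$.

Otherwise, (F3) provides $l\in(\kappa n,k]$ with $u_{l-1}\ge1/2>u_l$. The polytope is simplicial, so $(l+1)f_l\ge f_{l-1}$, and hence $u_l\ge1/(4n)$. For $F\in\mathcal F_{N-l}$ we get
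$$\sum_{i\ge m_0}v_i(F)\ge\frac1{8n},\qquad \sum_{i\le m_0}v_i(F)\ge\frac14 .$$
Unimodality, from (F2), yields $v_{m_0}(F)\ge cn^{-2}$.

For any $j<D$ and $F\in\mathcal F_{N-j}$, counting incident pairs gives
$$|\mathcal F_{N-j}|\,v_{m_0}(F)=|\mathcal F_{m_0}|\,\angle(B)\binom D{j+1}\angle_j,$$
where $B$ is an $m_0$-face of $F$ and $\angle_j=\angle\mathcal N(B,F)$.

Moreover, $\angle_{j-1}\le\angle_j/2$. Indeed, let $Y$ be standard Gaussian in $T(J,\sigma)$, and condition on nonnegative values of $\sigma_iY_i$ for $i\in J\setminus I$. Each remaining $\sigma_iY_i$ is then Gaussian with nonpositive mean. Comparing $j=k$ with $j=l$, we obtain
$$\mathbb EZ\ge cn^{-2}\,\chi^{l+1}2^{k-l}\binom D{k+1}(n/D)^{l+1}.\qquad\square$$

## 3. A typical vertex and normal vector

A *sample* is generated as follows.

- Choose a uniform incident pair $B=C(J,\sigma)\in\mathcal F_m$ and $F=C(I,\sigma)\in\mathcal F_p$. Thus $|J|=d+1$ and $|I|=k+1$.
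- Independently, take $X$ standard Gaussian in $\operatorname{lin}B$ conditioned on $B$, and $Y$ standard Gaussian in $B^\perp$ conditioned on $\mathcal N(B,F)$.
- Take an independent $\rho>0$ with $\mathbb P(\rho\le t)=(t^2/(1+t^2))^{d/2}$.

Put $x=X/|X|$ and $y=Y/|Y|$, and let $\mu$ be the law of $(B,F,x,y,\rho)$. The variables $|X|^2$ and $|Y|^2$ are chi-squared with $m$ and $d$ degrees of freedom. They are independent of each other and of this tuple.

Primes denote a second, independent sample. We abbreviate $\Pi=\Pi_{B^\perp}$ and $\Pi'=\Pi_{B'^\perp}$.

**Lemma 5.** *We have $\angle(B),\ \angle\mathcal N(B,F)\ge e^{-Cn}$. Given $(B,F)$, the coordinates of $X$ and $Y$ have uniformly subgaussian tails.*

*Proof.* A standard Gaussian in $\operatorname{lin}B$ is $\xi_0$ times the unit barycentric direction of $B$, plus a vector $(\xi_i)_{i\notin J}$, which is centred in the simplex case. It lies in $B$ if $\xi_0\ge\sqrt n$ and $|\xi_i|\le1$ for all $i\notin J$. This proves the first bound.

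For a standard Gaussian in $T(J,\sigma)$, the signed coordinates $w_i$, $i\in J\setminus I$, have density
$$\sqrt{|J|/|I|}\,\exp\Big(-\big(\textstyle\sum w_i\big)^2/(2|I|)\Big)$$
relative to standard Gaussian measure. Integration over $[0,1]^{J\setminus I}$ proves the second bound.

This density is decreasing in each coordinate on the positive orthant. Hence $0\le\mathbb E\sigma_iY_i\le1$ for $i\in J\setminus I$. By symmetry, $|\mathbb EY_i|$ is constant on $I$, and $|\mathbb EX_i|$ is constant on $J$ and on $J^c$. These sets have size at least $cn$, so all coordinate means are bounded. Now apply (F4). $\square$

Define the norm $\|w\|_*=\big(n^{-1}\sum_i(\sqrt n\,w_i)^{12}\big)^{1/12}$. By Lemma 5, $\|x\|_*$ and $\|y\|_*$ are tight.

**Lemma 6.** *Let $e_1,e_2\in V$ be orthogonal, with $|e_r|\le1$ and $\|e_r\|_*\le M$. Put*
$$W=\left(\frac{\langle X,e_1\rangle}{\sqrt\alpha},\frac{\langle X,e_2\rangle}{\sqrt\alpha},\frac{\langle Y,e_1\rangle}{\sqrt\beta},\frac{\langle Y,e_2\rangle}{\sqrt\beta}\right).$$
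*For every $\varepsilon>0$ there are $\eta_0,C>0$, depending only on $\varepsilon,M,\kappa$, such that*
$$\mathbb P(|W|\ge t)\le Ce^{-(1-\varepsilon)t^2/2}\qquad(0\le t\le\eta_0\sqrt n).$$

*Proof.* By a finite net argument, it suffices to treat $\langle u,W\rangle$ for a fixed unit vector $u$, with $t\ge1$. In this proof, $o(1)$ refers to $\eta_0\to0$.

Let $\gamma\in\Gamma$ be independent and uniform. Then $\langle u,W\rangle$ has the law of
$$\langle\gamma X,b_1\rangle/\sqrt\alpha+\langle\gamma Y,b_2\rangle/\sqrt\beta, \tag{5}$$
where $b_r\in V$, $|b_1|^2+|b_2|^2\le1$ and $\|b_r\|_*\le2M$. Its mean over $\gamma$ is zero.

Put $s=t/\sqrt n$ and $\tau=s^{-1/4}$. By Lemma 5 and (F4), outside an event of probability $Ce^{-t^2/2}$,
$$|X|\le\sqrt m+t,\qquad \operatorname{dist}(X,[-\tau,\tau]^n)\le2t,$$
and likewise for $Y$, with $d$ in place of $m$. Condition on such $X,Y$.

Set to zero the coordinates of $X,Y$ that exceed $2\tau$ in modulus. Each removed part has norm at most $4t$ and at most $4s^2n$ nonzero coordinates. Also set to zero the coordinates of $b_r$ that exceed $\tau/\sqrt n$ in modulus. This removed part has norm at most $C\tau^{-5}$. By Hölder's inequality, (5) changes by at most
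$$Ct(s^{5/6}+s^{1/4})=o(t),$$
uniformly in $\gamma$.

The truncated expression is $\sum_ia_{i\pi(i)}$, with independent random signs on the summands in the cube case. Since the original vectors $X,Y$ are orthogonal,
$$\sum a_{ij}^2\le(1+o(1))n,\qquad |a_{ij}|\le\Lambda:=C\tau^2/\sqrt n,\qquad \Lambda t=o(1).$$
In the simplex case, (F5) finishes the proof. In the cube case, (F5) applied to $(a_{ij}^2)$ shows that $\sum_ia_{i\pi(i)}^2\le1+\varepsilon/2$, except with probability $e^{-c_\varepsilon/\Lambda^2}\le e^{-t^2/2}$. Then apply Hoeffding's inequality to the signs. $\square$

**Lemma 7.** *For two independent samples,*
$$\sqrt N\,\big(\langle x,x'\rangle,\langle y,y'\rangle,\langle y,x'\rangle,\langle x,y'\rangle\big)$$
*converges in law to a standard Gaussian vector in $\mathbb R^4$. Also, in probability,*
$$|J\cap J'|/N-\beta^2\to0,\qquad \langle w,\Pi'\tilde w\rangle-\beta\langle w,\tilde w\rangle\to0\quad(w,\tilde w\in\{x,y\}).$$

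*Proof.* Apply a uniform $\gamma\in\Gamma$ to one sample and condition on everything else. By tightness, we may assume that all four $\|\cdot\|_*$-norms are bounded.

A unit linear combination of the four variables is a permutation sum, signed in the cube case, with
$$\sum a_{ij}^2=N,\qquad \sum|a_{ij}|^3=O(\sqrt n),\qquad \sum a_{ij}^4=O(1).$$
In the simplex case the row and column sums vanish. The combinatorial central limit theorem [7] then applies, with error $O(n^{-1}\sum|a_{ij}|^3)$. In the cube case, apply Lyapunov's theorem conditionally on the permutation.

The other assertions follow from Chebyshev's inequality for the uniform signed set $(J',\sigma')$, using
$$\langle w,\Pi'\tilde w\rangle=\sum_{J'}w_i\tilde w_i-\frac1{|J'|}\Big(\sum_{J'}\sigma_i'w_i\Big)\Big(\sum_{J'}\sigma_i'\tilde w_i\Big).\qquad\square$$

### Far pairs and good samples

For fixed $J$, the number of $F'\in\mathcal F_p$ with $|I'\setminus J|<\delta n$ is at most
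$$\chi^{k+1}\binom D{k+1}\sum_{l<\delta n}\binom nl^2\le e^{-cn}\,\mathbb EZ, \tag{6}$$
by Lemma 4, if $\delta>0$ is small enough. Fix such a $\delta$. Call a pair of samples *far* if $|I\setminus J'|\ge\delta n$ and $|I'\setminus J|\ge\delta n$.

Call a sample *good* if:

1. $\|x\|_*,\|y\|_*\le M$ and $n^{2/5}\le\rho\le n$;
2. $|\Pi_{T(A,\tilde\sigma)}x|\ge c_0$ for all $A\subset J^c$ with $|A|\ge\delta n$ and all admissible signs $\tilde\sigma$;
3. $|\Pi_{T(A,\sigma)}y|\ge c_0$ for all $A\subset J$ with $|A|\ge\delta n$.

The projection of a uniform unit vector onto a subspace of dimension $l$ has norm below $c_0$ with probability at most $C^nc_0^l$. There are at most $3^n$ subspaces in each of conditions 2 and 3. By Lemma 5, conditioning on the cones costs at most a factor $e^{Cn}$. So, given $\varepsilon$, we can fix $M$ and $c_0\in(0,1)$ with $\mu(\text{good})\ge1-\varepsilon$. Constants may now depend on these choices.

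Write $a=\langle x,x'\rangle$ and $b=\langle y,y'\rangle$. Taking $A=I\setminus J'$ and $A=I'\setminus J$ shows that every good far pair satisfies
$$|\Pi x'|,\ |\Pi'x|\ge c_0,\qquad 1-a^2,\ 1-b^2\ge c_0^2 . \tag{7}$$

## 4. The two-point formula

Now let $H:\mathbb R^{d+1}\to V$ be standard Gaussian. Almost surely, the rays of $H^{-1}F$ are spanned by the unit vectors $\xi$ such that $H\xi$ lies in an $m$-face $B$ of $F$. The normal cone at such a ray is $H^{\mathsf T}\mathcal N(B,F)$. Hence
$$S=\sum_{B\subset F}\ \sum_{\xi:\,H\xi\in B}(2\pi)^{-d/2}\,\Delta\int_{\mathcal N(B,F)}e^{-|H^{\mathsf T}w|^2/2}\,dw,\qquad \Delta=\big|\det(\Pi H|_{\xi^\perp})\big| .$$
Setting $x=H\xi/|H\xi|$ and $w=\rho y$ exhibits $S$ as the total mass of a random measure $\mathbf S$ on tuples $(B,F,x,y,\rho)$. Let $\widetilde S$ be the mass of the good tuples.

Write $\omega_j=|\mathbb S^{j-1}|$. The Kac–Rice formula [4] for the field $\xi\mapsto\Pi H\xi$ contributes a second factor $\Delta$. Therefore $\mathbb E\mathbf S$ has density
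$$\frac{\omega_{d+1}\,d!}{(2\pi)^d\,\omega_m}\,(1+|w|^2)^{-d/2-1} \tag{8}$$
with respect to surface measure $dx$ and Lebesgue measure $dw$. Since $\omega_{d+1}\omega_d(d-1)!=2(2\pi)^d$, we obtain
$$\mathbb ES=2|\mathcal F_p|v_m,\qquad \mathbb E\mathbf S=(\mathbb ES)\,\mu.$$
In particular, $\mathbb E\widetilde S\ge(1-\varepsilon)\mathbb ES$.

**Lemma 8.** *On good far pairs, $\mathbb E(\mathbf S\otimes\mathbf S)=(\mathbb ES)^2K\,\mu\otimes\mu$, where*
$$K\le\Theta\,(1-a^2)^{-m/2}(1-b^2)^{-d/2}\,\psi_\rho(\langle y,x'\rangle)\,\psi_{\rho'}(\langle x,y'\rangle). \tag{9}$$
*Here $\psi_\rho(t)=\rho(1+2\rho^2t^2)^{-m/4+c_0^{-2}}$, and*
$$\Theta=\frac{c_{m,d}\,|\Pi x'|^2|\Pi'x|^2}{[(1-a^2)(1-b^2)]^{3/2}}\left(\frac d{d-|J\cap J'|-2}\right)^2\big(\rho^{-2}+|\Pi_{\operatorname{lin}(B',x)}y|^2\big)\big(\rho'^{-2}+|\Pi_{\operatorname{lin}(B,x')}y'|^2\big),$$
*with $c_{m,d}\sim(\alpha/\beta)^{3/2}$.*

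*Proof.* By (7), $x'\ne\pm x$. We may therefore apply Kac–Rice to pairs $\xi'\ne\pm\xi$, where the joint field is nondegenerate. Write
$$\vartheta=\langle\xi,\xi'\rangle,\qquad H\xi=\sqrt{1-\vartheta^2}\,rx,\qquad H\xi'=\sqrt{1-\vartheta^2}\,r'x'.$$
The surface measure of $(\xi,\xi')$, multiplied by the Gaussian density of $(H\xi,H\xi')$ on $B\times B'$, becomes
$$\frac{\omega_{d+1}\omega_d}{(2\pi)^N}(rr')^{m-1}(1-\vartheta^2)^{(m-2)/2}e^{-(r^2+r'^2-2a\vartheta rr')/2}\,dr\,dr'\,d\vartheta\,dx\,dx'. \tag{10}$$

Let $H_0$ be the restriction of $H$ to $\{\xi,\xi'\}^\perp$. It has $d-1$ standard Gaussian columns, independent of $(H\xi,H\xi')$. Put $E=B^\perp\cap x'^\perp$ and $t=\langle w,x'\rangle$, and define $E'$ and $t'$ symmetrically. Then
$$\Delta=r'|\Pi x'|\,|\det\Pi_EH_0|,\qquad |H^{\mathsf T}w|^2=r'^2t^2+|H_0^{\mathsf T}w|^2. \tag{11}$$
We must integrate
$$(2\pi)^{-d}\,\mathbb E\big[\Delta^2\Delta'^2e^{-(|H^{\mathsf T}w|^2+|H^{\mathsf T}w'|^2)/2}\big]$$
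against (10). By (11), the integral factors into a radial part and a matrix part.

*The radial part.* Let $r,r',\vartheta$ be the lengths and the cosine of the angle of two vectors $g,g'\in\mathbb R^{m+1}$. Integrating $e^{-(|g|^2+|g'|^2-2a\langle g,g'\rangle)/2}$ in these coordinates gives
$$\int(rr')^m(1-\vartheta^2)^{\frac{m-2}2}e^{-(r^2+r'^2-2a\vartheta rr')/2}\,dr\,dr'\,d\vartheta=\frac{(2\pi)^{m+1}}{\omega_{m+1}\omega_m}(1-a^2)^{-\frac{m+1}2}. \tag{12}$$
Under the normalized integrand, both $(1-a^2)r^2$ and $(1-a^2)r'^2$ are chi-squared with $m+1$ degrees of freedom. By Cauchy–Schwarz, the remaining factor satisfies
$$\mathbb E\big[rr'e^{-(r'^2t^2+r^2t'^2)/2}\big]\le\frac{m+1}{1-a^2}\big[(1+2t^2)(1+2t'^2)\big]^{-m/4}.$$

*The matrix part.* The exponential weight changes the column covariance of $H_0$ to
$$\Sigma=(\mathrm{Id}+ww^{\mathsf T}+w'w'^{\mathsf T})^{-1}$$
and contributes the factor $(\det\Sigma)^{(d-1)/2}$. Jacobi's complementary minor identity gives
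$$\begin{aligned}\mathbb E_\Sigma(\det\Pi_EH_0)^2&=(d-1)!\,\det\Sigma\;\det\big(\Sigma^{-1}|_{E^\perp}\big)\\&\le(d-1)!\,\det\Sigma\,\Big(1+\frac{t^2}{|\Pi x'|^2}\Big)\big(1+|\Pi_{\operatorname{lin}(B,x')}w'|^2\big),\end{aligned}$$
where the restriction is that of a quadratic form.

The cross-covariance between $E$ and $E'$ has rank at most $l=|J\cap J'|+2$. After whitening and a singular value decomposition, the matrices $\Pi_EH_0$ and $\Pi_{E'}H_0$ have independent pairs of standard Gaussian rows. Only the first $l$ pairs can be correlated.

Expand each squared determinant as the product of the squared distances of its rows from the preceding rows. At a step with $j$ degrees of freedom, the conditional mean of the product of the two factors is at most $j(j+2)$. It equals $j^2$ for an uncorrelated pair. So the joint moment exceeds the product of the two moments by a factor of at most
$$\prod_{j=d-l}^{d-1}(1+2/j)\le\Big(\frac d{d-l}\Big)^2.$$

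Finally, use
$$\det\Sigma^{-1}\ge(1+\rho^2)(1+\rho'^2)(1-b^2),\qquad 1+t^2/c_0^2\le(1+2t^2)^{c_0^{-2}},$$
and divide by the two densities (8). This gives (9), with
$$c_{m,d}=\frac{2\pi(m+1)\,\omega_d\,\omega_m}{d^2\,\omega_{d+1}\,\omega_{m+1}}\sim(m/d)^{3/2}.\qquad\square$$

By (7), $\Theta$ is bounded on good far pairs. By Lemma 7,
$$\Theta-\alpha^{3/2}\beta^{1/2}\to0\quad\text{in probability}. \tag{13}$$

## 5. Large overlaps

In this section, fix orthonormal $e_1,e_2\in V$ with $\|e_r\|_*\le M$. They will play the roles of $x',y'$, so we put $a=\langle x,e_1\rangle$ and $b=\langle y,e_2\rangle$.

**Lemma 9.** *Fix $\eta>0$, and let $\mathcal E$ be the event*
$$a^2+b^2\ge\eta^2,\qquad 1-a^2,\ 1-b^2\ge c_0^2,\qquad |\langle x,e_2\rangle|,\ |\langle y,e_1\rangle|\le n^{-1/4}.$$
*Then $\mathcal I=\mathbb E_\mu[(1-a^2)^{-m/2}(1-b^2)^{-d/2};\mathcal E]$ satisfies*
$$v_m^2\,\mathcal I\le e^{-cn}\max_{i\ge m}v_i^2 .$$

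*Proof.* **Step 1: a mixture over face dimensions.** For $0<\lambda\le1$, define a law $\mathbb P_\lambda$ as follows. Choose $F\in\mathcal F_p$ uniformly. Then choose $g\in V$ with density proportional to $e^{-U(g)}$, where
$$X=\lambda\Pi_Fg,\qquad Y=\Pi_{F^\circ}g,\qquad U=(|X|^2+|Y|^2)/2 .$$
Let $B$ be the face of $F$ whose relative interior contains $X$, and put $\ell=\dim B$.

The cones $B+\mathcal N(B,F)$ tile $V$. Hence $\mathbb P_\lambda(\ell=i)$ is proportional to $\lambda^{-i}v_i$. Given $\ell=i$, the tuple $(B,F,X,Y)$ has the law described in Section 3, with $i$ in place of $m$. Also, $\nabla U=\lambda X+Y$ is $1$-Lipschitz.

There is $\kappa'\in(0,\kappa)$ such that $\mathbb P_\lambda(\ell<\kappa'n)\le e^{-cn}$ for all $\lambda$. It suffices to check $\lambda=1$, since decreasing $\lambda$ stochastically increases $\ell$. The vector equal to $\sigma_i$ on $I$ and to $\operatorname{sign}g_i$ off $I$, projected onto $V$, belongs to $F$. Testing against it gives $\mathbb E_1|X|\ge c\sqrt n$. Now use (F4) and the fact that, given $\ell$, $|X|^2$ is chi-squared with $\ell$ degrees of freedom.

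Define $W$ as in Lemma 6, using $\alpha_\ell=\ell/N$ and $\beta_\ell=1-\alpha_\ell$. Both are at least $\kappa'$ when $\ell\ge\kappa'n$. For every $\varepsilon'>0$, that lemma gives $\eta_0>0$ such that
$$\mathbb P_\lambda(\ell<\kappa'n\text{ or }|W|\ge t)\le Ce^{-(1-\varepsilon')t^2/2}\qquad(t\le\eta_0\sqrt n). \tag{14}$$

For the rest of the proof, write $X_r=\langle X,e_r\rangle$ and $Y_r=\langle Y,e_r\rangle$. Define $G=(G_1,G_2)$ by
$$G_1=X_1+\lambda Y_1=\lambda\langle g,e_1\rangle,\qquad G_2=\lambda X_2+Y_2=\langle\nabla U,e_2\rangle .$$
We claim that, for each $\eta'>0$,
$$\mathbb P_\lambda\big(|G|\ge t,\ |X_2|+|Y_1|\le n^{1/3}\big)\le Ct^2e^{-t^2/2-cn}\qquad(t\ge\eta'\sqrt n). \tag{15}$$
We prove this for $\lambda=1$, and uniformly for $\lambda\le1-\theta$ with any fixed $\theta>0$.

**Step 2: proof of (15) for $\lambda=1$.** Here $G=Ru$ is a standard planar Gaussian vector, written with $|u|=1$. Put $h=u_1Y_1+u_2X_2$.

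Fix $F$, $u$ and the component of $g$ orthogonal to $e_1,e_2$. Then $h$ is continuous and piecewise linear in $R$, with derivative
$$u_1^2|\Pi_{B^\perp}e_1|^2+u_2^2|\Pi_{\operatorname{lin}B}e_2|^2\ge0 .$$
Since $R$ is independent of the fixed data and $\mathbb P_1(R\ge t)=e^{-t^2/2}$, we have, for $t\ge t_0$,
$$\mathbb P_1(R\ge t,\ h\le n^{1/3})\le e^{-(t^2-t_0^2)/2}\,\mathbb P_1(R\ge t_0,\ h\le n^{1/3}).$$
Suppose that $\ell\ge\kappa'n$, and put $w_r=\beta_\ell X_r-\alpha_\ell Y_r$. Then
$$|W|^2=R^2+\frac{|w|^2}{\alpha_\ell\beta_\ell},\qquad h\ge\kappa'R-|w| .$$
Take $t_0$ to be a small fixed multiple of $\sqrt n$. The conditions $R\ge t_0$ and $h\le n^{1/3}$ then force $|W|^2\ge(1+\kappa'^2)t_0^2$. Now (14), with $\varepsilon'$ small, proves (15).

**Step 3: proof of (15) for $\lambda\le1-\theta$.** When $\ell\ge\kappa'n$, Cauchy–Schwarz gives $G_r^2\le(1-\theta\kappa')|W|^2$. So there are $c_1,\eta_0>0$ such that
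$$\mathbb P_\lambda(|G_r|\ge t)\le Ce^{-(1+c_1)t^2/2}\qquad(t\le\eta_0\sqrt n). \tag{16}$$
Two monotonicity arguments extend this gain to all larger $t$.

First, put $\Psi(s)=e^{-s^2/2}\mathbb E_\lambda e^{sG_1}$. Integration by parts in the direction $e_1$ gives
$$\mathbb E_\lambda[(\lambda X_1+Y_1)e^{sG_1}]=s\lambda\,\mathbb E_\lambda e^{sG_1}.$$
Therefore
$$\Psi'(s)=-\frac{1-\lambda^2}\lambda\,e^{-s^2/2}\,\mathbb E_\lambda\big[e^{sX_1}Y_1e^{s\lambda Y_1}\big].$$
Given $B$, the vector $Y$ is independent of $X$, and its law is invariant under the stabilizer of $B$. By (1), it has conditional mean zero. Since $Y_1e^{s\lambda Y_1}\ge Y_1$ for $s\ge0$, the function $\Psi$ is nonincreasing on $[0,\infty)$.

In particular, $\mathbb P_\lambda(G_1\ge s)\le\Psi(s)e^{-s^2/2}\le e^{-s^2/2}$. For $s_0=\eta_1\sqrt n$ with $\eta_1\le\eta_0/4$, integrating this bound together with (16) gives
$$\mathbb E_\lambda e^{s_0G_1}\le Cs_0\,e^{s_0^2/(2+2c_1)}.$$
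Thus $\Psi(s_0)\le e^{-cn}$. The same argument applies to $-e_1$. By monotonicity, for every $\eta_1>0$,
$$\mathbb P_\lambda(|G_1|\ge s)\le2e^{-s^2/2-cn}\qquad(s\ge\eta_1\sqrt n). \tag{17}$$

Second, let $t\ge t_0\ge0$. On $\{G_2\ge t\}$, translate $g$ by $-(t-t_0)e_2$. This preserves $G_1$. Because $\nabla U$ is $1$-Lipschitz, it leaves $G_2\ge t_0$ and decreases $U$ by at least $(t^2-t_0^2)/2$. Treating $-e_2$ in the same way, we get
$$\mathbb P_\lambda(|G_1|\ge s,|G_2|\ge t)\le2e^{-(t^2-t_0^2)/2}\,\mathbb P_\lambda(|G_1|\ge s,|G_2|\ge t_0). \tag{18}$$

Suppose that $s^2+t^2\ge\eta'^2n/2$. Put $\eta_2=\min(\eta_0,\eta'/2)$, and choose $\eta_1\le\eta'/2$ with $\eta_1^2\le c_1\eta_2^2/2$.

- If $s\ge\eta_1\sqrt n$, use (18) with $t_0=0$, followed by (17).
- Otherwise, use (18) with $t_0=\eta_2\sqrt n$, followed by (16).

In both cases,
$$\mathbb P_\lambda(|G_1|\ge s,|G_2|\ge t)\le Ce^{-(s^2+t^2)/2-cn}.$$
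The event $\{|G|\ge r\}$ is covered by at most $r^2$ such events, with integers $s^2,t^2$ summing to $\lfloor r^2\rfloor-1$. This proves (15).

**Step 4: return to dimension $m$.** Given $\ell=m$ and the directions $x,y$,
$$\mathbb E\big[e^{a^2|X|^2/2};\ m/2\le(1-a^2)|X|^2\le2m\big]\ge\tfrac12(1-a^2)^{-m/2},$$
and likewise for $Y,b,d$.

On $\mathcal E$ and these two radial events, we have $|X_2|+|Y_1|=O(n^{1/4})$. Moreover,
$$a^2|X|^2+b^2|Y|^2=|G|^2+O(n^{3/4}),\qquad \kappa\eta^2n/4\le|G|^2\le Cn .$$
Integrating (15) therefore yields
$$\mathcal I\le e^{-cn}/\mathbb P_\lambda(\ell=m). \tag{19}$$

For $\lambda=1$, this reads $\mathcal I\le e^{-c_2n}/v_m$ for some $c_2>0$. That proves the lemma if $\max_{i\ge m}v_i\ge e^{-c_2n/2}$.

Otherwise the mode of $(v_i)$ lies below $m$. Take $\lambda=v_m/v_{m-1}$. By (F2), $\lambda^n\le(n+1)v_m$, so $\lambda\le1-\theta$ for a fixed $\theta>0$. Again by (F2), the index $m$ maximizes $\lambda^{-i}v_i$. Hence $\mathbb P_\lambda(\ell=m)\ge1/(n+1)$, and (19) finishes the proof. $\square$

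## 6. Small overlaps

**Lemma 10.** *Let $\mathcal L$ be the set of good far pairs with $a^2+b^2\le\eta^2$. For sufficiently small $\eta$,*
$$\mathbb E_{\mu\otimes\mu}[K;\mathcal L]\le1+O(\eta^2)+o(1).$$

*Proof.* By passing to subsequences, assume that $\alpha$ and $\beta$ converge. Add to $\mathcal L$ the requirement that $|X|^2/m$, $|X'|^2/m$, $|Y|^2/d$ and $|Y'|^2/d$ lie within $n^{-1/4}$ of $1$. This event is independent of the two tuples and has probability $1-o(1)$.

Put $m_+=m(1+n^{-1/4})$ and $d_+=d(1+n^{-1/4})$, and define
$$s=\left(\frac{\langle X,X'\rangle}{\sqrt m},\frac{\langle Y,Y'\rangle}{\sqrt d}\right),\qquad z=\langle Y,x'\rangle,\qquad z'=\langle Y',x\rangle .$$
Since $\int\psi_\rho\sim\sqrt{2\pi/m}$, inequality (9) gives, on $\mathcal L$,
$$K\le(1+o(1))\,\frac{2\pi\beta}\alpha\,\Theta\,e^{(1+2\eta^2)|s|^2/2}\,h_\rho(z)h_{\rho'}(z'). \tag{20}$$
Here $h_\rho$ is the probability density proportional to $\psi_\rho(\cdot/\sqrt{d_+})$. Its first absolute moment is $O(1/\rho)$.

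*Two free Gaussian coordinates.* Let $\mathcal A\supset\mathcal L$ be the event that the pair is far, that $\rho,\rho'\ge n^{2/5}$, and that the vectors
$$\Pi_{T(I\setminus J',\sigma)}x',\qquad \Pi_{T(I'\setminus J,\sigma')}x$$
have lengths $q,q'\ge c_0$. This event does not involve $Y,Y'$. On $\mathcal A$, let $\nu,\nu'$ be the corresponding unit vectors, and decompose orthogonally
$$Y=\bar Y+\zeta\nu,\qquad Y'=\bar Y'+\zeta'\nu'.$$

The lines $\mathbb R\nu$ and $\mathbb R\nu'$ lie in the respective normal cones. Hence, given the $\sigma$-field $\mathcal G$ generated by all the other data, $\zeta$ and $\zeta'$ are independent standard normal variables on $\mathcal A$.

The vector $\nu$ vanishes on $J'$, and $\nu'$ vanishes on $J$. So $s$ is $\mathcal G$-measurable, as are $z-q\zeta$ and $z'-q'\zeta'$. Thus the conditional density of $(z,z')$ is uniformly bounded and Lipschitz. In particular,
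$$\mathbb E[h_\rho(z)h_{\rho'}(z')\mid\mathcal G]\le C\quad\text{on }\mathcal A. \tag{21}$$

*The region $|s|>L$, for a large constant $L$.* On $\mathcal L$, the following $\mathcal G$-measurable conditions hold:
$$|s|\le2\eta\sqrt n,\quad |X'|^2\le m_+,\quad |\bar Y'|^2\le d_+,\quad \|x'\|_*+\|\nu'\|_*+\|\bar Y'\|_*/\sqrt n\le C .$$
Bound $\Theta$ by a constant, retain only $\mathcal A$ and these conditions, and apply (21). At the cost of another constant, we may then also impose $|\zeta'|\le1$.

The vectors $e_1=X'/\sqrt{m_+}$ and $e_2=Y'/\sqrt{d_++1}$ now satisfy the hypotheses of Lemma 6, with a bound independent of $\eta$. Keep only these hypotheses and the restrictions on $|s|$, and condition on the primed sample.

Since $|s|^2\le(1-\kappa/2)|W|^2$, Lemma 6 gives
$$\mathbb P(|s|\ge t)\le Ce^{-(1+\kappa/4)t^2/2}\qquad(t\le2\eta\sqrt n),$$
provided $\eta$ is small. Hence the contribution of $|s|>L$ to the expectation of (20) tends to zero as $L\to\infty$, uniformly for large $n$.

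*The region $|s|\le L$.* The contribution of $\max(|\zeta|,|\zeta'|)>\log n$ is $o(1)$, because the conditional density of $(z,z')$ is $o(1)$ there.

On the remainder of $\mathcal L$, replacing $y,y'$ by $\bar Y/\sqrt d,\bar Y'/\sqrt d$ changes $\Theta$ by $o(1)$. The resulting quantity is $\mathcal G$-measurable and still satisfies (13) on $\mathcal A$. By (21) and the boundedness of $\Theta$, we may therefore replace $\Theta$ by $\alpha^{3/2}\beta^{1/2}$, with error $o(1)$.

Now enlarge $\mathcal L$ to $\mathcal A$. By the Lipschitz property, replacing $h_\rho$ and $h_{\rho'}$ by the centred normal density of variance $\tau^2$ causes an error $O_L(\tau)+o(1)$. After this replacement, drop the restriction to $\mathcal A$.

By Lemma 7, the four components of $(s,z,z')$ converge to independent centred normal variables with variances $\alpha,\beta,\beta,\beta$. Let $n\to\infty$, then $\tau\to0$, and then $L\to\infty$. The upper bound becomes
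$$\frac{2\pi\beta}\alpha\cdot\alpha^{3/2}\beta^{1/2}\cdot\frac{1+O(\eta^2)}{\sqrt{(1-\alpha)(1-\beta)}}\cdot\frac1{2\pi\beta}=1+O(\eta^2),$$
because $\alpha+\beta=1$. $\square$

### Proof of Proposition 3

We have already shown that $\mathbb E\widetilde S\ge(1-\varepsilon)\mathbb ES$. To bound $\mathbb E\widetilde S^2$, split the good pairs into four classes.

1. **Pairs that are not far.** Each $F'$ carries $\mathbf S$-mass at most $1$. By (6), these pairs contribute at most $2e^{-cn}\,\mathbb EZ\,\mathbb ES$.
2. **Far pairs with $\max(|\langle y,x'\rangle|,|\langle x,y'\rangle|)>n^{-1/4}$.** Since $\rho,\rho'\ge n^{2/5}$, (7) and (9) give $K\le C^ne^{-cn\log n}$.
3. **The remaining far pairs with $a^2+b^2\ge\eta^2$.** Use $\Theta\le C$ and $\psi_\rho,\psi_{\rho'}\le n$. Lemma 9 with $(e_1,e_2)=(x',y')$, together with (4), bounds their contribution by $e^{-cn}(\mathbb EZ)^2$.
4. **The remaining far pairs with $a^2+b^2<\eta^2$.** For small $\eta$, Lemma 10 bounds their contribution by $(1+\varepsilon)(\mathbb ES)^2$.

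Since $\mathbb ES\le\mathbb EZ$, adding these bounds proves Proposition 3, and with it Theorem 1. $\square$

## 7. Proof of Theorem 2

Take $d=D-1$ and $m=N-d$. We may assume $m\ge2$, since otherwise the count is deterministic. Let $Z$ be the number of vertices of $Q\cap L$, where $L=H\mathbb R^D$.

Their directions form a point process of intensity $2/\omega_m$ on the spherical skeleton $\{x\in\bigcup_{B\in\mathcal F_m}B:|x|=1\}$. Apply (10)–(12) with the weight $\Delta\Delta'$. By Cauchy–Schwarz,
$$\mathbb E|\det\Pi_EH_0\,\det\Pi_{E'}H_0|\le(d-1)!.$$
For $x'\ne\pm x$, the pair correlation function is therefore at most
$$\frac{\pi\omega_m}{\omega_{m+1}}\,\frac{|\Pi x'||\Pi'x|}{(1-a^2)^{(m+1)/2}}\le\sqrt{\frac{\pi m}2}\;\frac{|\Pi x'|^2+|\Pi'x|^2}{2(1-a^2)^{(m+1)/2}}. \tag{22}$$

Fix $x'$, and let $x$ be uniform on the skeleton. Apply the divergence theorem to the field $\varphi(a)\nabla a$ on each spherical cell. The boundary terms cancel, because (1) forces the conormals at each wall to sum to zero. Hence, for Lipschitz $\varphi$,
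$$\mathbb E\big[\varphi'(a)|\Pi x'|^2\big]=\mathbb E\big[(1-a^2)\varphi'(a)-(m-1)a\varphi(a)\big].$$
Take $\varphi(a)=\operatorname{sign}(a)\min\{(1-a^2)^{-(m-1)/2}-1,\ t\}$ and let $t\to\infty$. This gives
$$\mathbb E\big[|a|(1-a^2)^{-(m+1)/2}|\Pi x'|^2\big]\le\mathbb E|a|\le N^{-1/2}, \tag{23}$$
where the last step uses that $\Gamma$ acts irreducibly on $V$.

The $Z$ vertex directions lie in a $D$-dimensional space. Cauchy–Schwarz for the eigenvalues of their Gram matrix gives
$$Z^2/D\le\sum_{x,x'}\langle x,x'\rangle^2\le2Z+\sum_{x'\ne\pm x}|\langle x,x'\rangle| .$$
Take expectations, and use (22), (23) and $Z\ge D+1$. We obtain
$$\mathbb EZ^2\le\big(2+D\sqrt{\pi/2}\big)(\mathbb EZ)^2\le3D\,(\mathbb EZ)^2.\qquad\square$$
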